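\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\re}{\operatorname{Re}}

\title{The structure of groups of quasi-invariance\\ and the failure of Pontryagin duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all Abelian groups of quasi-invariance (QI-groups). For a subgroup $G$ of a compact metrizable Abelian group $X$, three conditions are shown to be equivalent: $G$ is the group of admissible shifts of an ergodic measure on $X$; $G$ is the eigenvalue group of an ergodic nonsingular action of $X^\wedge$; $G$ is the convergence set of a series $\sum w_j|1-\chi_j(x)|^2$ with $w_j\ge0$ and $\chi_j\in X^\wedge$. Arbitrary QI-groups are exactly the groups given by such series with random characters. As an application we construct a monothetic, pathwise connected, \emph{locally quasi-convex} QI-group whose bidual is not a QI-group. It is not reflexive, which answers a question of Gabriyelyan. We also find a $\sigma$-compact saturated Polishable subgroup of the circle that is not an eigenvalue group.
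\end{abstract}

\section{Introduction}

Throughout, $X$ is a compact metrizable Abelian group, written additively, and $\Gamma=X^\wedge$ is its dual, written multiplicatively. Integrals over $X$ with no measure indicated are taken against the Haar measure, and $\hat f(\gamma)=\int f\bar\gamma$. The shifts of a function and of a measure are $f_x(y)=f(y-x)$ and $\mu_x(B)=\mu(B-x)$. The norm of a measure is its total variation.

For a probability measure $\mu$ on $X$ put $E(\mu)=\{x:\mu_x\sim\mu\}$. This group has a Polish group topology, finer than that of $X$, in which $x\mapsto\mu_x$ is norm continuous (see \cite{Gab,HMP}). A subgroup of $X$ has at most one Polish group topology finer than that of $X$. We call $\mu$ \emph{ergodic} if it is ergodic under some countable subgroup $D$ of $E(\mu)$. In that case every $\mu_x$ is also quasi-invariant and ergodic under $D$, so $\mu_x\perp\mu$ for all $x\notin E(\mu)$.

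The dual $G^\wedge$ of an Abelian topological group carries the compact-open topology. A neighborhood basis in it is formed by the sets $K^\triangleright=\{\chi:\re\chi\ge0\text{ on }K\}$ with $K$ compact. The group $G$ is \emph{reflexive} if the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism. It is \emph{locally quasi-convex} if it has a neighborhood basis of sets of the form $\{g:\re\chi(g)\ge0\text{ for all }\chi\in S\}$ with $S\subset G^\wedge$. The latter property passes to subgroups and is necessary for reflexivity.

Let $T$ be a nonsingular Borel action of $\Gamma$ on a standard probability space $(\Omega,m)$. An \emph{$x$-eigenfunction} is an $f\in L^\infty(m)$ with $f\circ T_\gamma=\gamma(x)f$ for all $\gamma$. The set of all $x\in X$ that have a nonzero eigenfunction is denoted by $e(T)$. Finally, as in \cite{Gab},
\[
\T^H_p=\Big\{(z_n)\in\T^\infty:\ \sum_n|1-z_n|^p<\infty\Big\}.
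\]

Gabriyelyan proposed the following class as an extension of the class of locally compact groups.

\begin{df}[\cite{Gab}]
A Polish Abelian group is a \emph{QI-group}, \emph{represented in $X$ by $\mu$}, if it is topologically isomorphic to $E(\mu)$ and $\mu_x\perp\mu$ for all $x\notin E(\mu)$.
\end{df}

Locally compact ambient groups are also allowed in \cite{Gab}. As noted there, in the Abelian case compact ones suffice.

\begin{df}
A subgroup $G$ of $X$ is an \emph{$H_2$-group} if
\[
G=\Big\{x\in X:\ \sum_j w_j|1-\chi_j(x)|^2<\infty\Big\}
\]
for some $w_j\ge0$ and $\chi_j\in\Gamma$. It is a \emph{random $H_2$-group} if there is a random sequence $(\chi_n)$ in $\Gamma$ such that $(\chi_n(x))_n\in\T^H_2$ with probability $1$ for each $x\in G$, and with probability $0$ for each $x\notin G$.
\end{df}

The first notion is classical for $X=\T$; see \cite{HMP,DS}.

It is proved in \cite{Gab} that QI-groups are $\sigma$-compact in $X$ and that $\T^H_1$ is reflexive. The main example there is $\T^H_2$, a monothetic pathwise connected QI-group whose bidual is not a QI-group. That group, like the other nonreflexive QI-groups in \cite{Gab}, is not locally quasi-convex. Whether this is the only obstruction was left open \cite[Question 3]{Gab}.

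\begin{itemize}
\item[] \textbf{Question A.} \emph{Does local quasi-convexity force a QI-group to be reflexive?}
\end{itemize}

The other question left open there, whether $\ell^p$ can be a QI-group for $p>2$, has a negative answer by known results: $E(\mu)$ embeds in a unitary group and $\ell^p$ does not (see \cite{Meg}). Wang \cite{Wang} recently used quasi-invariance groups to prove that, for $p>2$, the coset relation of $\ell^p$ is not even Borel reducible to equivalence of measures.

On the circle, $H_2$-groups and the groups $E(\mu)$ with $\mu$ ergodic are eigenvalue groups of ergodic nonsingular transformations. Eigenvalue groups are in turn Polishable, $\sigma$-compact and saturated. For these facts see Aaronson and Nadkarni \cite{AN}, Host, M\'ela and Parreau \cite{HMP}, and the survey \cite{DS}. By \cite{HMP} (see also \cite[\S2.2]{LP}), a Borel subgroup $G$ is \emph{saturated} if and only if $1_G$ lies in the closed convex hull of the characters in $L^1(\tau)$ for every finite positive measure $\tau$. The survey lists two converse problems as open.

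\begin{itemize}
\item[] \textbf{Question B.} \emph{Must an eigenvalue group be an $H_2$-group?}
\item[] \textbf{Question C.} \emph{Must a Polishable $\sigma$-compact saturated subgroup of $\T$ be an eigenvalue group?}
\end{itemize}

We know of no earlier answer to any of the three questions. Our results are as follows.
\begin{itemize}
\item In every $X$, the groups $E(\mu)$ with $\mu$ ergodic, the eigenvalue groups of ergodic actions and the $H_2$-groups form one and the same class (Theorem \ref{t1}). Thus Question B has a positive answer.
\item The QI-groups are exactly the random $H_2$-groups (Theorem \ref{t2}). In this sense every QI-group is obtained from $\T^H_2$.
\item The main example of \cite{Gab} can be made locally quasi-convex while remaining monothetic and pathwise connected, with a bidual that is not a QI-group (Theorem \ref{t3}). Thus Question A has a negative answer.
\item Question C has a negative answer, and the word ``random'' cannot be removed from Theorem \ref{t2} (Theorem \ref{t4}).
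\end{itemize}

Several ideas are borrowed. Proposition \ref{p1} was suggested by the matrix-valued random walks of Connes and Woods \cite{CW} and by the two-step structure constants of Dolgopyat and Sarig \cite{DoS}. Proposition \ref{p2} is the construction of \cite{AN,HMP}. Proposition \ref{p3} uses Nazarov's solution of the coefficient problem \cite{Naz}, Peyri\`ere's singularity argument \cite{Pey}, and the ergodicity of Riesz products (cf.\ \cite{Par}). The group in Theorem \ref{t3} is modelled on Au{\ss}enhofer's nonreflexive group of integer-valued functions in $L^p[0,1]$ \cite[11.15]{Aus}.

\section{Main Results}

We begin with eigenvalue groups. Fix a F\o lner sequence $(\Phi_j)$ in $\Gamma$ and a nonsingular action $T$ on $(\Omega,m)$. For a complex measure $\nu\ll m$, let $T_\gamma\nu$ be its image under $T_\gamma$, and put
\[
M^x_j\nu=\frac1{|\Phi_j|}\sum_{\gamma\in\Phi_j}\overline{\gamma(x)}\,T_\gamma\nu .
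\]
These operators are commuting contractions, and
\begin{equation}\label{e:inv}
\int f\,d(M^x_j\nu)=\int f\,d\nu\quad\text{for every $x$-eigenfunction $f$.}
\end{equation}

\begin{lem}\label{l1}
If $\int f\,d\nu=0$ for all $x$-eigenfunctions $f$, then $\|M^x_j\nu\|\to0$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $\nu$ lies in the closed linear span of the measures $\nu'-\overline{\gamma(x)}T_\gamma\nu'$ with $\nu'\ll m$. The image of such a measure under $M_j^x$ has norm at most $\|\nu'\|\,|\Phi_j\triangle\gamma\Phi_j|/|\Phi_j|$, which tends to $0$.
\end{proof}

Below, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

\begin{lem}\label{l2}
Let $A_k:V_{k-1}\to V_k$ be contractions between nonzero finite-dimensional Hilbert spaces, with $\|A_k\|_\HS^2\le1+2^{-k}$. Put $u_k=\|A_{k+1}A_k\|^2_\HS$.
\begin{enumerate}
\item If $\inf_N\|A_N\cdots A_{n+1}\|>0$ for some $n$, then $\sum(1-u_k)_+<\infty$.
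\item If $\sum(1-u_k)_+<\infty$, then for every large $n$ there is a unit vector $h\in V_n$ such that $\|A_N\cdots A_{n+1}h\|\ge1/2$ for all $N>n$.
\end{enumerate}
\end{lem}

\begin{proof}
1) We have $\|A_{k+1}A_k\|^2\le\min(1,u_k)$. Group the factors into consecutive pairs, in each of the two possible ways. This shows that the products of $\min(1,u_k)$ over even $k>n$ and over odd $k>n$ are both positive.

2) Put $\delta_k=2^{-k}+(1-u_k)_+$ and $s_k=\|A_k\|$. By the singular value decomposition,
\[
A_k=s_k\langle\,\cdot\,,a_k\rangle b_k+R_k,\qquad \|a_k\|=\|b_k\|=1,\quad R_ka_k=0,\quad R_k^*b_k=0 .
\]
From $1-\delta_k\le u_k\le(1+\delta_{k+1})s_k^2$ we get $1-s_k^2\le\delta_k+\delta_{k+1}$. Hence $\|R_k\|^2_\HS\le2\delta_k+\delta_{k+1}$. Moreover,
\[
1-\delta_k\le s_k^2\|A_{k+1}b_k\|^2+\|A_{k+1}R_k\|_\HS^2\le|\langle b_k,a_{k+1}\rangle|^2+\|R_{k+1}\|^2+\|R_k\|^2_\HS .
\]
So there are $r_k\ge0$ with $\sum r_k^2<\infty$ such that each of $1-s_k^2$, $\|R_k\|^2$ and $1-|\langle b_k,a_{k+1}\rangle|^2$ is at most $r_k^2$.

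Start from $h_n=b_n$ and put $h_k=A_kh_{k-1}$. Write $h_k=\alpha_kb_k+z_k$ with $z_k\perp b_k$. Then $z_n=0$, and $z_k=R_kh_{k-1}$ has norm at most $r_k$ for $k>n$. The component of $a_{k+1}$ orthogonal to $b_k$ also has norm at most $r_k$, so $|\langle z_k,a_{k+1}\rangle|\le r_k^2$. Therefore
\[
|\alpha_{k+1}|=s_{k+1}\big|\alpha_k\langle b_k,a_{k+1}\rangle+\langle z_k,a_{k+1}\rangle\big|\ge|\alpha_k|-2r_k^2-r_{k+1}^2 .
\]
Since $\alpha_n=1$, it suffices that $3\sum_{k\ge n}r_k^2\le1/2$.
\end{proof}

\begin{pro}\label{p1}
Let $T$ be ergodic. There are finitely supported functions $w_n:\Gamma\to[0,\infty)$ with $\sum_\gamma w_n(\gamma)\le2$ such that
\[
e(T)=\Big\{x:\ \sum_n\sum_\gamma w_n(\gamma)|1-\gamma(x)|^2<\infty\Big\}.
\]
For a fixed Borel action, the $w_n$ can be chosen as Borel functions of the ergodic quasi-invariant measure $m$.
\end{pro}

\begin{proof}
\textbf{1.} \emph{Finite-dimensional transfer operators.} Fix increasing finite algebras $\mathcal Q_i$ that generate the Borel $\sigma$-algebra of $\Omega$. We shall choose increasing sequences of indices $j_n$ and $i_n$. Put $m_0=m$ and $m_n=M^0_{j_n}m_{n-1}$, and define
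\[
P^x_n:L^2(m_{n-1})\to L^2(m_n),\qquad (P_n^xh)\,m_n=M^x_{j_n}(h\,m_{n-1}).
\]
The operator $P^0_n$ is positive and preserves constants and integrals, and $|P^x_nh|\le P^0_n|h|$. Hence $P_n^x$ is a contraction for the $L^2$ and $L^\infty$ norms. Let $V_0$ be the space of constants, and let $V_n\subset L^2(m_n)$ be the space of $\mathcal Q_{i_n}$-measurable functions. Let $\Pi_n$ be the orthogonal projection onto $V_n$.

Suppose that the first $n-1$ choices are made. Let $B$ run over the non-null atoms of the algebra defining $V_{n-1}$. By ergodicity, Lemma \ref{l1} applies with $x=0$ to the measure $(1_B-m_{n-1}(B))m_{n-1}$. Thus $\|P_n^01_B-m_{n-1}(B)\|_{L^1(m_n)}\to0$ as $j_n\to\infty$. The functions involved are bounded by $1$, so the same holds in $L^2(m_n)$. We can therefore choose $j_n$ so that
\begin{equation}\label{e:hs}
\|P^0_n\Pi_{n-1}\|^2_\HS=\sum_B\frac{\|P_n^01_B\|^2_2}{m_{n-1}(B)}\le1+2^{-n}.
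\end{equation}
Next choose $i_n$ so that, for all $x\in X$ and $B\in\mathcal Q_n$,
\begin{equation}\label{e:app}
\|(I-\Pi_n)P^x_n\Pi_{n-1}\|\le2^{-n},\qquad\|(I-\Pi_n)P_n^x\cdots P_1^x1_B\|_2\le2^{-n}.
\end{equation}
This is possible because the functions to be approximated form a bounded subset of a finite-dimensional space.

Let $A_n(x):V_{n-1}\to V_n$ be the restriction of $\Pi_nP^x_n$. Telescoping and \eqref{e:app} give
\begin{equation}\label{e:tel}
\|P^x_N\cdots P^x_{n+1}h-A_N(x)\cdots A_{n+1}(x)h\|_2\le2^{-n}\|h\|_2\qquad(h\in V_n).
\end{equation}

\textbf{2.} \emph{The weights.} In the bases of normalized indicators of atoms, the entries of $A_n(x)$ are trigonometric polynomials in $x$ with nonnegative coefficients. Hence $\|A_n(x)\|_\HS^2\le\|A_n(0)\|^2_\HS\le1+2^{-n}$. For the same reason,
\[
u_n(x):=\|A_{n+1}(x)A_n(x)\|_\HS^2=\sum_\gamma w_n(\gamma)\gamma(x)
\]
with $w_n\ge0$ finitely supported. Since $A_n(0)1=1$, we have $1\le u_n(0)\le1+2^{-n}$. Since $u_n$ is real,
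\[
u_n(0)-u_n(x)=\tfrac12\sum_\gamma w_n(\gamma)|1-\gamma(x)|^2 .
\]
So we must show that $x\in e(T)$ if and only if $\sum(1-u_n(x))_+<\infty$.

\textbf{3.} \emph{The series converges on $e(T)$.} Let $f\ne0$ be an $x$-eigenfunction with $|f|\le1$. Choose $i$ and $B\in\mathcal Q_i$ with $c=|\int_Bf\,dm|>0$. By \eqref{e:inv}, the functions $h_N=P^x_N\cdots P^x_11_B$ satisfy $c\le\|h_N\|_2\le1$. For $N>n\ge i$, \eqref{e:app} and \eqref{e:tel} give
\[
\|h_N-A_N(x)\cdots A_{n+1}(x)\Pi_nh_n\|_2\le2^{1-n}.
\]
Take $n$ with $2^{1-n}<c$ and apply Lemma \ref{l2}(1).

\textbf{4.} \emph{The series converges only on $e(T)$.} Suppose it converges at $x$. Lemma \ref{l2}(2) and \eqref{e:tel} give $n$ and $h\in V_n$ such that $\|P^x_N\cdots P^x_{n+1}h\|_2\ge1/4$ for all $N>n$. These functions are bounded by $\|h\|_\infty$. Hence
\[
\frac1{16\|h\|_\infty}\le\|P^x_N\cdots P^x_{n+1}h\|_{L^1(m_N)}=\|M^x_{j_N}\cdots M^x_{j_{n+1}}(hm_n)\|\le\|M^x_{j_N}(hm_n)\| .
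\]
By Lemma \ref{l1}, there is a nonzero $x$-eigenfunction.

\textbf{5.} \emph{Measurability.} At each stage take the least admissible $j_n$ and $i_n$. The norms in \eqref{e:hs} and \eqref{e:app} are Borel functions of $m$, because all the densities are limits of ratios of measures of atoms of the $\mathcal Q_i$. By continuity, it is enough to test \eqref{e:app} on a countable dense set of $x$. Thus $j_n$, $i_n$ and $w_n$ are Borel functions of $m$.
\end{proof}

The next proposition connects measures on $X$ with actions of $\Gamma$.

\begin{pro}\label{p2}
For every probability measure $\mu$ on $X$ there is a nonsingular action $T$ of $\Gamma$ with the following properties. Every $x\in E(\mu)$ has an eigenfunction of modulus one. If $\mu_x\perp\mu$, then $x\notin e(T)$. If $\mu$ is ergodic, then so is $T$.
\end{pro}

\begin{proof}
On $L^2(\mu)$ consider the commuting unitaries $\pi(x)F=F_x\sqrt{d\mu_x/d\mu}$ for $x\in E(\mu)$. Let $U_\gamma$ be multiplication by $\gamma$. Then $U_\gamma\pi(x)U_\gamma^{-1}=\gamma(x)\pi(x)$. The von Neumann algebra generated by the $\pi(x)$ is isomorphic to some $L^\infty(\Omega,m)$, and conjugation by the $U_\gamma$ defines a nonsingular action $T$ on $(\Omega,m)$. Each $\pi(x)$ is an $x$-eigenfunction of modulus one.

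A nonzero $x$-eigenfunction is a nonzero operator intertwining the representations $\gamma\mapsto\gamma(x)U_\gamma$ and $\gamma\mapsto U_\gamma$. Their spectral types are $\mu_x$ and $\mu$, so these measures are not singular.

An invariant element commutes with all $U_\gamma$, so it is multiplication by a function in $L^\infty(\mu)$. It also commutes with all $\pi(x)$, so this function is constant when $\mu$ is ergodic.
\end{proof}

We now construct measures. The following lemma is proved by Nazarov's argument \cite{Naz}; we also keep track of the effect of shifts.

\begin{lem}\label{l3}
Let $S\subset\Gamma$ be a finite set containing no two distinct conjugate characters. For $\chi\in S$ let $z_\chi\in\mathbb R$ and $a_\chi\ge0$, with $\sum a_\chi^2\le1$. Then there is a continuous $\phi:X\to[-\pi/2,\pi/2]$ such that, for all $x\in X$ and $\chi\in S$,
\[
\|\phi-\phi_x\|_2^2\le\sum_{\gamma\in S}a_\gamma^2|1-\gamma(x)|^2,\qquad|\re\hat\phi(\chi)+z_\chi|\ge a_\chi/40 .
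\]
\end{lem}

\begin{proof}
Let $\Psi$ be a primitive of $\arctan$. For signs $\varepsilon_\chi$ put $f=\sum\varepsilon_\chi a_\chi\re\chi$. Choose the signs that maximize $\int\Psi(f)+\sum\varepsilon_\chi a_\chi z_\chi$, and let $\phi=\arctan f$. The first inequality holds for $f$ by orthogonality, and $\arctan$ is $1$-Lipschitz.

Reversing one sign $\varepsilon_\chi$ changes $f$ by at most $2$ and does not increase the functional. If $a_\chi>0$, Taylor's formula and the Cauchy--Schwarz inequality give
\[
\varepsilon_\chi\big(\re\hat\phi(\chi)+z_\chi\big)\ge a_\chi\int\frac{(\re\chi)^2}{1+(|f|+2)^2}\ge a_\chi\frac{(\int|\re\chi|)^2}{\int(1+(|f|+2)^2)}\ge\frac{a_\chi}{40}.
\]
Here we used $\int|\re\chi|\ge1/2$ and $\|f\|_2\le1$.
\end{proof}

\begin{pro}\label{p3}
Every $H_2$-subgroup $G$ of $X$ equals $E(\mu)$ for an ergodic probability measure $\mu$ on $X$.
\end{pro}

\begin{proof}
Let $G$ be given by $w_j$ and $\chi_j$. Replacing $X$ by the closure of $G$, we may assume that $G$ is dense. Fix a countable subgroup $D\subset G$ that is dense in $X$. List $\Gamma$ as $\gamma_1=1,\gamma_2,\dots$, with repetitions allowed.

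\textbf{1.} \emph{Cutting the series into blocks.} We construct by induction finite symmetric sets $\Sigma_k\subset\Gamma$ containing $1$, together with some auxiliary data. Once $\Sigma_1,\dots,\Sigma_{k-2}$ are known, put
\[
B_k=\{\gamma_1,\dots,\gamma_k\}\,\Sigma_1^3\cdots\Sigma_{k-2}^3,\qquad\eta_k=2^{-k-3}/|B_k| .
\]
Note that $\sum_{j\ge k}\eta_j\le2\eta_k$. For $\gamma\neq1$ the group $\gamma(D)$ is nontrivial. So there is a finite set $F_k$ with $F_{k-1}\subset F_k\subset D$ and
\begin{equation}\label{e:sep}
\max_{d\in F_k}|1-\gamma(d)|\ge1\qquad(\gamma\in B_k\setminus\{1\}).
\end{equation}
The triangle function on $\T$ is positive definite. Hence
\[
\theta_k(\gamma)=\prod_{d\in F_k}\big(1-|\arg\gamma(d)|/\eta_k\big)_+
\]
is the Fourier transform of a probability measure $\sigma_k$ on $D$. Since $F_k\subset G$, Chebyshev's inequality lets us choose $n_k>n_{k-1}$ with the following property: every probability $r$ on $\Gamma$ satisfying
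\[
\sum_\gamma r(\gamma)|1-\gamma(d)|^2\le2\sum_{j\ge n_k}w_j|1-\chi_j(d)|^2\qquad(d\in F_k)
\]
gives mass greater than $1-2^{-k}$ to the set $\{\theta_k\ge3/4\}$.

The choice of $n_{k+1}$ needs only $\Sigma_1,\dots,\Sigma_{k-1}$. After making it, put
\[
q_k=\sum_{n_k\le j<n_{k+1}}w_j|1-\chi_j|^2 .
\]
The Fourier coefficients of $e^{-q_k}$ form a symmetric probability $r_k$ on $\Gamma$, and
\[
\sum_\gamma r_k(\gamma)|1-\gamma|^2=2(1-e^{-q_k})\le2q_k .
\]
So there is a finite symmetric set of $r_k$-mass at least $1-2^{-k}$ on which $\theta_k\ge3/4$. Remove $1$ from it, keep one character from each conjugate pair, and call the result $S_k$. Put $\psi_k=\sum_{\chi\in S_k}r_k(\chi)|1-\chi|^2$. Then $\psi_k\le2(1-e^{-q_k})\le2\psi_k+2^{2-k}$, and hence
\[
G=\Big\{x:\ \sum_k\psi_k(x)<\infty\Big\}.
\]

Finally, let $K_k$ be the convolution of $\sigma_k$ with a Fej\'er kernel $|\Phi_j|^{-1}|\sum_{\gamma\in\Phi_j}\gamma|^2$, where $j$ is so large that $\hat K_k\ge1/2$ on $S_k$. This is a nonnegative trigonometric polynomial with integral $1$. Let $\Sigma_k$ be its spectrum. Then $S_k\subset\Sigma_k$ and
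\begin{equation}\label{e:bohr}
|\arg\gamma(d)|\le\eta_k\qquad(\gamma\in\Sigma_k,\ d\in F_k).
\end{equation}

Say that a polynomial has \emph{level $k$} if its spectrum lies in $\Sigma_k^3$. Let $f$ have spectrum in $B_k$, and let $f'$ be a product of polynomials of distinct levels $\ge k$. By \eqref{e:bohr}, every frequency $\gamma$ of $f'$ satisfies $|\arg\gamma(d)|\le6\eta_k<1$ on $F_k$. Comparing this with \eqref{e:sep}, we get
\begin{equation}\label{e:ind}
\int ff'=\int f\int f'.
\end{equation}
In particular, the integral of a product of polynomials of distinct levels splits at every missing level.

\textbf{2.} \emph{One polynomial for each block.} Let complex numbers $\zeta_\chi$, $\chi\in S_k$, be given. Apply Lemma \ref{l3} with $a_\chi^2=r_k(\chi)$ and $z_\chi=2\pi\re\zeta_\chi/\hat K_k(\chi)$, and put $h_k=(K_k*\phi-\int\phi)/2\pi$. This is a real polynomial with spectrum in $\Sigma_k$ and mean zero. With $c=1/(160\pi)$ it satisfies
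\[
|h_k|\le\tfrac12,\qquad\|h_k-(h_k)_x\|^2_2\le\psi_k(x),\qquad|\hat h_k(\chi)+\zeta_\chi|^2\ge c^2r_k(\chi)\quad(\chi\in S_k).
\]
Choose the $h_k$ first for all even $k$, with $\zeta_\chi=0$. Then choose them for odd $k$, with $\zeta_\chi=\hat h_{k-1}(\chi)+\hat h_{k+1}(\chi)$, where $h_0=0$. Put
\[
b_{k,\chi}=\hat h_{k-1}(\chi)+\hat h_k(\chi)+\hat h_{k+1}(\chi),\qquad\Delta_k=\sum_{\chi\in S_k}|b_{k,\chi}|^2|1-\chi|^2 .
\]
For odd $k$ we have $c^2\psi_k\le\Delta_k$. For even $k$, Parseval's identity gives $c^2\psi_k\le3(\Delta_k+\psi_{k-1}+\psi_{k+1})$. Consequently
\begin{equation}\label{e:div}
\sum_k\Delta_k(x)=\infty\qquad\text{for every }x\notin G .
\end{equation}

\textbf{3.} \emph{Riesz products.} Let $\Lambda\subset\mathbb N$ be a set whose distinct elements differ by at least $3$. By \eqref{e:ind}, the functions $Q_n=\prod_{k\in\Lambda,\,k\le n}(1+h_k)$ are probability densities, and each of their Fourier coefficients is eventually constant in $n$. Let $\mu_\Lambda$ be their weak limit.

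Fix $x\in X$ and $k\in\Lambda$ with $k\le n$. Write $p=1+h_k$, $p'=p_x$ and $Q'=(Q_n)_x$. Since $p\ge1/2$, we have $p'\log(p'/p)\le(p'-p)+2(p'-p)^2$. So \eqref{e:ind} gives $\int Q'\log(p'/p)\le2\|p'-p\|_2^2$. Sum over $k$ and use the weak lower semicontinuity of relative entropy:
\begin{equation}\label{e:ent}
\operatorname{Ent}\big((\mu_\Lambda)_x\,\big|\,\mu_\Lambda\big)\le2\sum_{k\in\Lambda}\|h_k-(h_k)_x\|_2^2 .
\end{equation}
The right side is finite for $x\in G$. Since $G=-G$, it follows that $G\subset E(\mu_\Lambda)$.

Next we show that $\mu_\Lambda$ is $D$-ergodic. Let $Z$ be a $D$-invariant Borel set. Take $n$ with $n+1\notin\Lambda$, and write $\mu_\Lambda=Q_n\nu_n$, where $\nu_n=\mu_{\Lambda\cap[n+2,\infty)}$. For $d\in F_{n+2}$ and $k\ge n+2$, \eqref{e:bohr} gives $\|h_k-(h_k)_d\|_2\le\eta_k/2$. By \eqref{e:ent} and Pinsker's inequality, $\|\nu_n-(\nu_n)_d\|\le2\eta_{n+2}$. The same bound holds for $1_Z\nu_n$. Hence \eqref{e:sep} gives $|\int_Z\gamma'\,d\nu_n|\le2\eta_{n+2}$ for all $\gamma'\in B_{n+2}\setminus\{1\}$.

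For fixed $\gamma$ and large $n$, the polynomial $\gamma Q_n$ has spectrum in $B_{n+2}$, and its coefficients have modulus at most $1$. Thus
\[
\Big|\int_Z\gamma\,d\mu_\Lambda-\nu_n(Z)\int\gamma Q_n\Big|\le2\eta_{n+2}|B_{n+2}|\to0 .
\]
The case $\gamma=1$ shows that $\nu_n(Z)\to\mu_\Lambda(Z)$. The general case then gives $1_Z\mu_\Lambda=\mu_\Lambda(Z)\mu_\Lambda$. So $\mu_\Lambda(Z)\in\{0,1\}$.

\textbf{4.} \emph{The measure $\mu$.} Let $\beta_1,\beta_2,\dots$ be independent fair bits. Put
\[
\Lambda=\{k:\ \beta_k=1,\ \beta_{k+1}=\beta_{k+2}=0\},\qquad\mu=\mathbb E\,\mu_\Lambda .
\]
Then $G\subset E(\mu)$. Changing finitely many bits replaces $\mu_\Lambda$ by an equivalent measure. So, for a $D$-invariant set $Z$, Kolmogorov's zero--one law shows that $\mu_\Lambda(Z)$ is almost surely equal to a constant, which is $0$ or $1$. Thus $\mu$ is ergodic.

\textbf{5.} \emph{Shifts outside $G$ are singular.} If $v$ has spectrum in $\Sigma_k^2$, then \eqref{e:ind} gives
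\[
\int v\,d\mu_\Lambda=\int v\prod_{j\in\Lambda,\ |j-k|\le1}(1+h_j).
\]
The product has at most one factor and depends only on $\beta_{k-1},\dots,\beta_{k+3}$. Since $\mathbb P(j\in\Lambda)=1/8$, we obtain $\hat\mu(\chi)=b_{k,\chi}/8$ for $\chi\in S_k$.

Now let $v_k=\sum_{\chi\in S_k}c_{k,\chi}\bar\chi$. The same formula gives $\int|v_k|^2d\mu\le\frac32\|v_k\|_2^2$. For $l\ge k+5$, \eqref{e:ind} gives
\[
\int v_k\bar v_l\,d\mu_\Lambda=\int v_k\,d\mu_\Lambda\int\bar v_l\,d\mu_\Lambda ,
\]
and the two factors depend on disjoint sets of bits. So $v_k$ and $v_l$ are uncorrelated under $\mu$. It follows that $\sum_k(v_k-\int v_k\,d\mu)$ converges in $L^2(\mu)$ whenever $\sum|c_{k,\chi}|^2<\infty$. By translation, the same holds with $\mu_x$ in place of $\mu$.

Let $x\notin G$. By \eqref{e:div}, the numbers $t_{k,\chi}=\hat\mu(\chi)-\widehat{\mu_x}(\chi)$, $\chi\in S_k$, are not square summable. Choose square summable $c_{k,\chi}$ with $c_{k,\chi}t_{k,\chi}\ge0$ and $\sum c_{k,\chi}t_{k,\chi}=\infty$. Along a suitable subsequence of partial sums, the series centered for $\mu$ converges $\mu$-a.e., and the series centered for $\mu_x$ converges $\mu_x$-a.e. The two partial sums differ by constants that tend to infinity. Hence $\mu_x\perp\mu$.
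\end{proof}

\begin{teo}\label{t1}
For a subgroup $G$ of $X$ the following are equivalent.
\begin{enumerate}
\item $G=E(\mu)$ for an ergodic probability measure $\mu$ on $X$.
\item $G=e(T)$ for an ergodic nonsingular action $T$ of $\Gamma$.
\item $G$ is an $H_2$-group.
\end{enumerate}
\end{teo}

\begin{proof}
Propositions \ref{p2}, \ref{p1} and \ref{p3} give $1\Rightarrow2$, $2\Rightarrow3$ and $3\Rightarrow1$, respectively.
\end{proof}

We now drop the assumption of ergodicity.

\begin{teo}\label{t2}
\begin{enumerate}
\item If a QI-group is represented in $X$ by $\mu$, then $E(\mu)$ is a random $H_2$-subgroup of $X$.
\item If $G$ is a random $H_2$-subgroup of $X$, then $G\times\{1\}$ is a QI-group represented in $X\times\T$.
\end{enumerate}
Thus a Polish Abelian group is a QI-group if and only if it has a continuous monomorphism onto a random $H_2$-subgroup of some compact metrizable Abelian group.
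\end{teo}

\begin{proof}
\textbf{1.} Take $T$ and $(\Omega,m)$ from Proposition \ref{p2}. By the ergodic decomposition theorem \cite{GS}, we can write $m=\int m^y\,d\lambda(y)$, where the $m^y$ are quasi-invariant ergodic probabilities carried by the fibres of an invariant Borel map. Let $e^y$ be the eigenvalue group of $m^y$, and let $w_n^y$ be the weights given by Proposition \ref{p1}.

If $x\in E(\mu)$, an $x$-eigenfunction of modulus one for $m$ is also one for almost every $m^y$. So $x\in e^y$ for almost every $y$.

If $x\notin E(\mu)$, then $m$ has no nonzero $x$-eigenfunction. By Lemma \ref{l1}, for every $B\in\bigcup_i\mathcal Q_i$,
\[
\int\|M^x_j(1_Bm^y)\|\,d\lambda(y)=\|M_j^x(1_Bm)\|\to0 .
\]
By Fatou's lemma and \eqref{e:inv}, for almost every $y$ each $x$-eigenfunction $f$ of $m^y$ satisfies $\int_Bf\,dm^y=0$ for all these $B$. So $x\notin e^y$ for almost every $y$.

Now sample $y$ from $\lambda$. Given $y$, sample the $\chi_n$ independently, giving mass $w_n^y(\gamma)/2$ to each $\gamma$ and the remaining mass to the trivial character. A series of independent, uniformly bounded, nonnegative variables converges almost surely if the series of expectations converges, and diverges almost surely otherwise. So, given $y$, the series $\sum|1-\chi_n(x)|^2$ converges almost surely if $x\in e^y$ and diverges almost surely if $x\notin e^y$. This proves assertion 1.

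\textbf{2.} Let $\chi=(\chi_n)$ be a random sequence defining $G$. By Theorem \ref{t1}, there is an ergodic measure $\rho$ on $\T^\infty$ with $E(\rho)=\T^H_2$. Take $\vartheta$ with law $\rho$, $\xi$ uniform on $X$, and $U$ uniform on $[0,1]$, so that $\chi,\vartheta,\xi,U$ are independent.

Let $C\subset\T$ be a rationally independent Cantor set. Then $C\cap tC$ has at most one point for each $t\ne1$. Fix a Borel injection $\iota:\T^\infty\times\Gamma^\infty\times[0,1]\to C$, and let $\mu$ be the law of
\[
\Big(\xi,\ \iota\big(\vartheta\,\overline{\chi(\xi)},\,\chi,\,U\big)\Big)\in X\times\T .
\]
The second marginal of $\mu$ is non-atomic and is carried by $C$. Hence $\mu_{(x,t)}\perp\mu$ whenever $t\neq1$.

The displayed point is an injective Borel function of $(\xi,\vartheta,\chi,U)$. Since the law of $\xi$ is shift invariant, $\mu_{(x,1)}$ is obtained by replacing $\vartheta$ with $\vartheta\chi(x)$. Conditionally on $\chi$, the law of $\vartheta\chi(x)$ is equivalent to $\rho$ if $\chi(x)\in\T^H_2$, and is singular to $\rho$ otherwise. So $\mu_{(x,1)}\sim\mu$ for $x\in G$, and $\mu_{(x,1)}\perp\mu$ for $x\notin G$.

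The last statement of the theorem follows from the uniqueness of the Polish group topology.
\end{proof}

\begin{rem}
The additional circle makes no difference to the class of QI-groups. We do not know whether it can be omitted in assertion 2.
\end{rem}

We turn to duality. The following lemma will show that a certain bidual is not a QI-group.

\begin{lem}\label{l4}
Every QI-group has a neighborhood $W$ of zero such that each subgroup contained in $W$ is relatively compact.
\end{lem}

\begin{proof}
Let the group be represented in $X$ by $\mu$, and put $W=\{x:\|\mu_x-\mu\|\le1\}$. This set is a neighborhood of zero in $E(\mu)$. It is closed in $X$, because the norm is weakly lower semicontinuous. It lies in $E(\mu)$, because singular probabilities are at distance $2$. The closure in $X$ of a subgroup contained in $W$ is therefore a compact subgroup of $X$ lying in $E(\mu)$. It is closed in $E(\mu)$, and its two Polish group topologies coincide.
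\end{proof}

\begin{teo}\label{t3}
There is a closed subgroup $G$ of $\T^H_1$ with the following properties.
\begin{enumerate}
\item $G$ is a QI-group, represented in $\T^\infty$ by an ergodic measure.
\item $G$ is locally quasi-convex, pathwise connected and monothetic.
\item $G^{\wedge\wedge}$ is not a QI-group. In particular, $G$ is not reflexive.
\end{enumerate}
\end{teo}

\begin{proof}
\textbf{1.} \emph{The construction.} Let $Y_1,Y_2,\dots$ be disjoint copies of $[0,1)$. Let $(\delta_s)$ be a sequence with values in $\{1,\frac12,\frac13,\dots\}$ that takes each of these values infinitely often. Let $\mathcal D$ be the family of all dyadic intervals of all the $Y_s$. For a dyadic interval $I\subset Y_s$ with halves $I^-$ and $I^+$, put
\[
H_I=1_{I^-}-1_{I^+},\qquad\omega_I=\delta_s|I|^{1/2}.
\]
Let $L$ be the Banach space of functions $y=\sum_Iy_IH_I$ with real coefficients and $\|y\|=\sum_I\omega_I|y_I|<\infty$. Put $y^{(n)}=\sum_{|I|>2^{-n}}y_IH_I$. Estimating term by term, we get
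\begin{equation}\label{e:bes}
\sum_s\delta_s\sum_{n\ge0}2^{n/2}\int_{Y_s}|y-y^{(n)}|\le4\|y\| .
\end{equation}

For an arbitrary interval $J\subset Y_s$ put $v_J=1_J-|J|1_{Y_s}$. Among the $I$ of a given length, at most two carry a nonzero coefficient of $v_J$, and these coefficients have modulus at most $\min(1,|J|/|I|)$. So, with an absolute constant $C$,
\begin{equation}\label{e:atom}
\|v_J\|\le C\delta_s|J|^{1/2}.
\end{equation}

Let $A$ consist of those $y\in L$ that are almost everywhere constant modulo $1$ on each $Y_s$. By \eqref{e:bes}, $A$ is a closed subgroup, and it contains all $v_J$ and $H_I$. Choose distinct odd primes $N_I$ with $N_I\omega_I\ge1$. The functions $N_IH_I$ generate a discrete subgroup $A_0$ of $A$. Define
\[
G=A/A_0 .
\]
We write $\bar y$ for the class of $y$, and $|g|$ for the quotient norm.

The coordinates $z_I=e^{2\pi iy_I/N_I}$ identify $L/A_0$ with
\[
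\Big\{z\in\T^{\mathcal D}:\ \sum_IN_I\omega_I|1-z_I|<\infty\Big\}.
\]
Repeating $z_I$ exactly $\lceil N_I\omega_I\rceil$ times embeds this group, and hence $G$, as a closed subgroup of $\T^H_1$. The group $\T^H_1$ is locally quasi-convex \cite[Theorem 1]{Gab}, and therefore so is $G$.

\textbf{2.} \emph{$G$ is an $H_2$-subgroup of $\T^{\mathcal D}$.} On $\T$ the function $|1-z|$ is comparable to $\sum_{k\ge1}k^{-2}|1-z^k|^2$. Hence $L/A_0$ is an $H_2$-group. Consider in addition
\[
\Theta=\sum_s\delta_s\sum_{n\ge0}\iint_{Y_s\times Y_s}\big|1-e^{2\pi i(y^{(n)}(u)-y^{(n)}(u'))}\big|^2\,du\,du'.
\]
For fixed $s$ and $n$, the exponential runs through finitely many characters of $z\in\T^{\mathcal D}$. So $\Theta$ is a series of the type defining an $H_2$-group.

If $y\in A$, the integrand is at most $4\pi(|y-y^{(n)}|(u)+|y-y^{(n)}|(u'))$, and $\Theta<\infty$ by \eqref{e:bes}. If $y\in L\setminus A$, then for some $s$ the double integrals tend to a positive limit as $n\to\infty$, and $\Theta=\infty$. Thus $G$ is the intersection of two $H_2$-groups, and so is an $H_2$-group. Assertion 1 follows from Theorem \ref{t1}.

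\textbf{3.} \emph{$G$ is pathwise connected.} Let $y\in A$. On each $Y_s$ choose a constant $c$ such that $f=y-c$ is integer-valued, and let $f_n$ be a nearest integer to $y^{(n)}-c$. Then $|f-f_n|\le2|y-y^{(n)}|$. For $n\ge1$ write $f_n-f_{n-1}=\sum_{|J|=2^{-n}}k_J1_J$, with $J$ dyadic and $k_J\in\Z$. By \eqref{e:bes}, $\sum_J|k_J|\omega_J<\infty$. Subtracting the mean on each $Y_s$ and using \eqref{e:atom}, we obtain
\[
y=\sum_Jk_Jv_J\quad\text{in }L .
\]
Let $J(t)$ be the initial subinterval of $J$ of length $t|J|$. By \eqref{e:atom}, the map $t\mapsto\sum_Jk_Jv_{J(t)}$ is a H\"older path in $A$ from $0$ to $y$. The expansion also shows that the $\bar v_J$, $J\in\mathcal D$, generate a dense subgroup $Q$ of $G$.

\textbf{4.} \emph{$G$ is monothetic.} We have $v_{Y_s}=0$ and $2v_{J^\mp}=v_J\pm H_J$, and $\bar H_J$ has order $N_J$. By induction, $\bar v_J$ has finite order, and the prime factors of this order are among $2$ and the $N_I$ with $I\supsetneq J$. So $Q$ is a torsion group. Also, $\bar v_J$ and $\bar H_J$ have coprime orders, so $\bar v_J$ is a multiple of their sum $2\bar v_{J^-}$. Iterating, we see that $\bar v_J$ is a multiple of arbitrarily small elements of $Q$.

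Call $w\in Q$ \emph{accessible} if for all $M\in\mathbb N$ and $\varepsilon>0$ there are $g\in Q$ and $k\in M\Z$ with $|g|<\varepsilon$ and $|kg-w|<\varepsilon$. Each $\pm\bar v_J$ is accessible: write it as $k_0g$ with $|g|<\varepsilon/M$, and round $k_0$ to a multiple of $M$.

Let $w_1$ and $w_2$ be accessible. Choose $(g_1,k_1)$ for the data $(w_1,M,\varepsilon/3)$, and let $M_1$ be the order of $g_1$. Choose $(g_2,k_2)$ for the data $(w_2,MM_1,\varepsilon/(3+3|k_1|))$. Since
\[
(k_1+k_2)(g_1+g_2)=k_1g_1+k_2g_2+k_1g_2,
\]
the pair $(g_1+g_2,k_1+k_2)$ works for $w_1+w_2$. So every element of $Q$ is accessible.

Now let $W\subset G$ be open and nonempty, and let $g_0\in Q$ have order $M$. There are arbitrarily small $g$, and $k\in M\Z$, such that $k(g_0+g)=kg\in W$. Thus the open set of elements having a multiple in $W$ is dense. By Baire's theorem, some element generates a dense subgroup.

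\textbf{5.} \emph{The bidual.} For $0\le t\le1$ let $\ell_s(t)$ be the class of $v_J$, where $J=[0,t)\subset Y_s$. This is a loop at $0$, and $|\ell_s(t)|\le C\delta_s$. For $\chi\in G^\wedge$ let $\deg_s\chi$ be the winding number of $\chi\circ\ell_s$. The homomorphism $\deg_s:G^\wedge\to\Z$ vanishes on the neighborhood $\ell_s([0,1])^\triangleright$. So
\[
\xi_s(\chi)=(-1)^{\deg_s\chi}
\]
is an element of $G^{\wedge\wedge}$. Let $\Xi_n$ be the subgroup generated by the $\xi_s$ with $\delta_s=1/n$.

Every compact set $K\subset G^\wedge$ is equicontinuous, because $G$ is metrizable. Hence $\deg_s$ vanishes on $K$ once $\delta_s$ is small enough. So every neighborhood of zero in $G^{\wedge\wedge}$ contains $\Xi_n$ for large $n$.

Let $\chi_s(\bar y)$ be the constant value of $e^{2\pi iy}$ on $Y_s$. This is a well-defined character of $G$, and
\[
|1-\chi_s(\bar y)|\le2\pi\int_{Y_s}|y|\le2\pi\|y\|/\delta_s .
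\]
So the set $\{\chi_s:\delta_s=1/n\}$ is equicontinuous, and its closure $K_n$ in $G^\wedge$ is compact. We have $\chi_s(\ell_s(t))=e^{-2\pi it}$, and $\chi_s\circ\ell_{s'}=1$ for $s'\neq s$. If $s\ne s'$ and $\delta_s=\delta_{s'}=1/n$, then $\xi_s\xi_{s'}^{-1}$ takes the value $-1$ at $\chi_s$, so it lies outside $K_n^\triangleright$. There are infinitely many $s$ with $\delta_s=1/n$. Hence no $\Xi_n$ is relatively compact. By Lemma \ref{l4}, $G^{\wedge\wedge}$ is not a QI-group.
\end{proof}

Our last example lies in the circle. Partition $\{0,1,2,\dots\}$ into infinite sets $I_1,I_2,\dots$, and put
\[
q_k(z)=\sum_{n\in I_k}\big|1-z^{2^{n^2}}\big|^2,\qquad\|z\|_*=\sum_kq_k(z)^{1/2},\qquad G_*=\{z\in\T:\|z\|_*<\infty\}.
\]

\begin{teo}\label{t4}
The group $G_*$ is a Polishable, $\sigma$-compact, saturated subgroup of $\T$ and a random $H_2$-group. It is not an $H_2$-subgroup of $\T$. Hence it is not the eigenvalue group of any ergodic nonsingular transformation.
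\end{teo}

\begin{proof}
\textbf{1.} \emph{The positive assertions.} The function $\|\cdot\|_*$ is lower semicontinuous, so $G_*$ is $\sigma$-compact. The map $z\mapsto(1-z^{2^{n^2}})_n$ takes $G_*$ isometrically onto a closed subset of the $\ell^1$-sum of the spaces $\ell^2(I_k)$. So $\|\cdot\|_*$ defines a Polish group topology, and it is finer than that of $\T$.

Let $W_k$ be independent variables with $\mathbb P(W_k>u)=u^{-1/2}$ for $u\ge1$. Then $\mathbb E\min(1,\lceil W_k\rceil q)$ is comparable to $\min(1,\sqrt q)$. By the three series theorem, $\sum\lceil W_k\rceil q_k(z)$ is almost surely finite for $z\in G_*$ and almost surely infinite for $z\notin G_*$. List each character $z^{2^{n^2}}$ with $n\in I_k$ exactly $\lceil W_k\rceil$ times. The resulting random sequence $(\chi_j)$ shows that $G_*$ is a random $H_2$-group. Furthermore,
\[
1_{G_*}=\lim_{\varepsilon\to0}\lim_{N\to\infty}\mathbb E\exp\Big(-\varepsilon\sum_{j\le N}|1-\chi_j|^2\Big)
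\]
pointwise and boundedly. The functions on the right are countable convex combinations of characters. So $G_*$ is saturated.

\textbf{2.} \emph{$G_*$ is not an $H_2$-group.} Suppose that $G_*=\{\psi<\infty\}$, where $\psi=\sum w_j|1-\chi_j|^2$. The function $|1-z|+\psi(z)^{1/2}$ also defines a Polish group topology on $G_*$, and it must be the same topology. Fix $r>0$ such that $\|z\|_*\le r$ implies $\psi(z)\le1$.

If $z\in G_*$, $y_n\to1$ in $\T$ and $\psi(y_n)$ is bounded, then
\begin{equation}\label{e:add}
\psi(zy_n)-\psi(z)-\psi(y_n)\to0 .
\end{equation}
Indeed, this difference is twice the real part of the inner product of a fixed vector in $\ell^2(w)$ with a bounded sequence that tends to zero coordinatewise.

Let $t$ be a small power of $1/2$. Put $\tau=|1-e^{2\pi it}|$ and $y_n=\exp(2\pi it2^{-n^2})$. For large $n$, the power $y_n^{2^{m^2}}$ equals $e^{2\pi it}$ if $m=n$, and equals $1$ if $m>n$. Also $\sum_{m<n}|1-y_n^{2^{m^2}}|\to0$. Hence, for a fixed number of distinct indices $n_l$ tending to infinity,
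\begin{equation}\label{e:norm}
\Big\|\prod_ly_{n_l}\Big\|_*=\tau\sum_k\big(\#\{l:n_l\in I_k\}\big)^{1/2}+o(1).
\end{equation}

Put $N=\lfloor(r/2\tau)^2\rfloor$ and $M=\lceil1/\tau\rceil$. First choose $N$ indices from a single set $I_k$, each very large compared with the preceding ones. By \eqref{e:norm} the product has norm at most $r$. So \eqref{e:add} gives $\liminf_{n\in I_k}\psi(y_n)\le1/N$ for every $k$.

Now choose, in the same manner, one index from each of $I_1,\dots,I_M$ with $\psi(y_n)\le2/N$. By \eqref{e:add} and \eqref{e:norm}, we can arrange that the product $z$ satisfies
\[
|1-z|\le\tau,\qquad\psi(z)\le3M/N,\qquad\|z\|_*\ge1/2 .
\]
As $t\to0$, both $\tau$ and $M/N$ tend to $0$. This contradicts the equality of the two topologies. The last assertion of the theorem follows from Theorem \ref{t1}.
\end{proof}

\end{document}
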